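# Viewing graphs are universal: solvability is hard even for generic cameras

Claude

*Autonomous unpublished manuscript*

**Abstract.** A viewing graph records which fundamental matrices are known in a system of uncalibrated cameras. Two basic problems are to decide which graphs determine generic cameras (solvability), and to find the equations that the matrices must satisfy (compatibility). We prove that every rational map over ℚ is, up to birational equivalence and trivial factors, the map from cameras to fundamental matrices of some graph. The graph can be built in polynomial time. It follows that solvability over the reals is coNP-hard, that finite solvability is equivalent to symbolic determinant identity testing, and that counting solutions is #P-hard. It also follows that compatibility can require equations of exponential degree.

## 1. Introduction

A *camera* is a $3\times4$ matrix of rank 3, up to scale. Its *centre* is its kernel. Two cameras with distinct centres have a *fundamental matrix* $F(P,P')$, a $3\times3$ matrix of rank 2, up to scale. It determines the pair up to right multiplication by $\mathrm{PGL}_4$.

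Let $G=(V,E)$ be a graph with at least one edge. Let $X_G$ be the variety of tuples $(P_v)_{v\in V}$ in which adjacent cameras have distinct centres. The *fundamental map* is
$$\Psi_G:X_G\to\mathcal V_G\subset(\mathbb P^8)^E,\qquad (P_v)\mapsto\big(F(P_v,P_w)\big)_{vw\in E}.$$
Here the *viewing graph variety* $\mathcal V_G$ is the Zariski closure of the image. A *solution* is a $\mathrm{PGL}_4$-orbit in a fibre. We call $G$:

- *finitely solvable* if a generic fibre has finitely many complex solutions, whose number we denote by $\deg G$;
- *ℂ-solvable* if $\deg G=1$;
- *ℝ-solvable* if every real configuration outside a proper algebraic subset gives the only real solution in its fibre.

The last notion is the definition of solvability in [TOP]. Algebraic tests address the first two.

### Previous results

**Solvability.** Levi and Werman [LW] posed the problem and treated graphs with at most six vertices. Trager, Hebert and Ponce [THP] suggested a connection with Laman's theorem in rigidity theory. Trager, Osserman and Ponce [TOP] found the minimum number $\lceil(11|V|-15)/7\rceil$ of edges. They also gave necessary counting conditions, sufficient "moves", and an exact polynomial system. Arrigoni et al. [AFRP] classified the minimal graphs with up to nine vertices and showed that finite solvability does not imply solvability. Finite solvability is characterized by the generic rank of a Jacobian [AKFP]. To our knowledge, neither a combinatorial characterization nor a hardness result was known for any of the three notions.

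Analogous problems are tractable. For calibrated cameras, solvability is parallel rigidity, which has a counting characterization and a polynomial-time algorithm [OS]. For Euclidean distances in any dimension, generic real uniqueness depends only on the graph and has a randomized polynomial-time test [GHT].

**Compatibility.** Conditions for complete graphs were found in [KGGB], [BR] and [CR]. In particular, Bråtelund and Rydell [BR] showed that explicit conditions on quadruples of cameras suffice, and they asked for a description of $\mathcal V_G$. Duff, Korotynskiy, Leykin and Pajdla [DKLP] found the ideal of $\mathcal V_{K_3}$, which is generated in degrees at most 7. Their Problem 1 asks for set-theoretic equations for every $G$.

### New results

**Theorem 1 (Universality).** *Let $f=(f_1,\dots,f_m)\in\mathbb Q(x_1,\dots,x_n)^m$, and let $Y$ be the Zariski closure of its image. There are a graph $G$, an integer $N$, and birational maps over ℚ*
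$$X_G\dashrightarrow \mathrm{PGL}_4\times\mathbb A^n\times\mathbb A^N,\qquad \mathcal V_G\dashrightarrow Y\times\mathbb A^N,$$
*under which $\Psi_G$ becomes*
$$(g,x,u)\mapsto(f(x),u).$$
*The first map is equivariant, with $\mathrm{PGL}_4$ acting by right multiplication on $g$ alone. If the $f_j$ are given as quotients of arithmetic formulas, then $G$ can be constructed in deterministic polynomial time.*

Classical universality theorems for incidence configurations [Mn] and linkages [KM] encode a variety in a special fibre, using prescribed incidences or lengths. Here every camera is generic, so the graph alone must carry the encoding.

*Edmonds' problem* [Ed] asks whether $\det(\sum x_iA_i)$ is a nonzero polynomial, for given integer matrices $A_i$. The class $\forall\mathbb R\supseteq\mathrm{coNP}$ consists of the complements of problems reducible to the existential theory of the reals.

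**Theorem 2 (Complexity).**

1. *Deciding ℝ-solvability is $\forall\mathbb R$-hard, hence coNP-hard, even for graphs with $\deg G=3$.*
2. *Deciding finite solvability is polynomial-time equivalent to Edmonds' problem.*
3. *Deciding ℂ-solvability is polynomial-time equivalent to deciding whether a rational map, given by quotients of formulas, is generically injective over ℂ. It is at least as hard as Edmonds' problem, and as deciding whether a graph has trivial automorphism group.*
4. *Computing $\deg G$ is #P-hard.*

By part 1, ℝ-solvable graphs have no characterization by polynomially checkable certificates unless NP = coNP. By part 2, an efficient Laman-type theorem for finite solvability would derandomize Edmonds' problem in full. That is a long-standing open problem, whose solution would imply circuit lower bounds [KI].

**Theorem 3 (Geometry).**

1. *Every positive integer is $\deg G$ for some $G$. Some ℝ-solvable graphs are not ℂ-solvable. For some finitely solvable graph, the real solution is unique on one nonempty Euclidean open set of configurations and is not unique on another.*
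2. *Every variety that is unirational over ℚ is stably birational to some $\mathcal V_G$.*
3. *There are $\gamma>0$ and arbitrarily large ℂ-solvable graphs $G$ with the following property. All multihomogeneous polynomials of degree less than $2^{\gamma|V|}$ that vanish on $\mathcal V_G$ also vanish on a common irreducible variety strictly containing $\mathcal V_G$.*

So any answer to Problem 1 of [DKLP] needs equations of exponential degree, even to describe $\mathcal V_G$ near a general point.

### Outline

We build subgraphs that reveal one chosen function of given cameras and nothing else (§2). The first reveals the image of one camera's centre in another camera (§3). The main step passes from camera centres to intersections of lines and planes, where no camera is located (§§4–5). Von Staudt's constructions then give all polynomials. Section 6 proves Theorem 1, and §7 deduces Theorems 2 and 3. No computer calculation is used.

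## 2. Measurable fields

For a field $k$ and a nonzero matrix or vector $A$, let $k\langle A\rangle$ be the field generated over $k$ by the ratios of the entries of $A$. In $k\langle A,A'\rangle$ the two matrices have independent scales. The juxtaposition $[A|A']$ is a single matrix and has one scale.

An *object* is either a generic camera or a generic *frame*, by which we mean a $4\times4$ matrix of indeterminates up to scale. For a finite set $S$ of independent objects, let $\mathbb Q(S)$ be their rational function field. Its transcendence degree $d(S)$ is 11 per camera plus 15 per frame. A *new* object is one independent of all those already present.

**Definition.** Let $S\subseteq S'$, $k\subseteq\mathbb Q(S)$ and $k'\subseteq\mathbb Q(S')$. We say that $k'$ *encodes* $k$ if

- **(E1)** $k'$ contains $k$ and is generated over $k$ by at most $d(S')-d(S)$ elements;
- **(E2)** $k'\cdot\mathbb Q(S)=\mathbb Q(S')$.

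Comparing transcendence degrees shows that this is equivalent to
$$k'=k(u),\qquad \mathbb Q(S')=\mathbb Q(S)(u),\qquad u\text{ algebraically independent over }\mathbb Q(S).\tag{1}$$

A *measurement* is a matrix $F(P,P')$ for two cameras, or a matrix $PB^{-1}$ for a camera $P$ and a frame $B$, in each case up to scale. A field $k\subseteq\mathbb Q(S)$ is *measurable* over $S$ if it is encoded by the field generated by some set of measurements on some $S'\supseteq S$.

We use three rules throughout. Each is immediate from (1).

- Measurability is preserved by renaming objects and by enlarging $S$.
- A compositum of measurable fields is measurable. To see this, use disjoint sets of new objects.
- A field encoded by a measurable field is measurable.

Frames are only a convenience, by the next lemma.

**Lemma 4.** *If $S$ consists of cameras and $k$ is measurable over $S$, then $k$ is encoded by the field of fundamental matrices of a graph whose vertex set contains $S$.*

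*Proof.* We use two standard facts [HZ, §§9.5, 15.4].

First, a generic pair of cameras is uniquely of the form $(Z,Z')=(AB,A'B)$. Here $B\in\mathrm{PGL}_4$, and $(A,A')$ is a canonical pair depending rationally on $F=F(Z,Z')$. Thus $(Z,Z')\leftrightarrow(B,F)$ is birational, and $F$ has seven free parameters.

Second, given $Z$ and $Z'$, a generic camera $P$ is determined by $F(P,Z)$ and $F(P,Z')$. Since $F(P,Z)=F(PB^{-1},A)$, and likewise for $Z'$, we get
$$\mathbb Q\langle F,\,F(P,Z),\,F(P,Z')\rangle=\mathbb Q\langle F,\,PB^{-1}\rangle.$$

Replace each frame $B$ by two adjacent cameras $Z,Z'$. Replace each measurement $PB^{-1}$ by the edges $PZ$ and $PZ'$. This adjoins the same seven independent parameters per frame to both fields in (1). ∎

## 3. Tracking a camera centre

**Lemma 5.** *Let $C$ and $P$ be distinct cameras, and let $c$ be the centre of $C$. Then $\mathbb Q\langle Pc\rangle$ is measurable.*

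*Proof.* Take new cameras $Y_1,\dots,Y_5$, put $Y_6=P$, and let $c_i$ be the centre of $Y_i$. Use three *spokes* $CY_1,CY_2,CY_3$ and five *tree edges*
$$Y_1Y_4,\quad Y_2Y_4,\quad Y_4Y_5,\quad Y_3Y_5,\quad Y_5Y_6.$$
Take two copies of this graph that share only $C$ and $P$. Let $K$ be the field of the sixteen fundamental matrices. We show that $K$ encodes $\mathbb Q\langle Pc\rangle$.

*Condition (E1).* The points $Y_1c,Y_2c,Y_3c$ are epipoles of the spokes, so they are defined over $K$. The point $Y_4c$ is the intersection of the epipolar lines of $Y_1c$ and $Y_2c$; this is Move II of [TOP]. In the same way, $Y_4c$ and $Y_3c$ give $Y_5c$, and the two copies of $Y_5c$ give $Pc$. In each case the two lines are distinct, because no four centres are coplanar.

Suppose that a rank-two matrix $F$ satisfies $s^TFt=0$, where $s,t$ are known vectors that are not its epipoles. Then six further elements generate the ratios of its entries. Indeed, after changing bases we have $F_{11}=0$ and $F_{12}F_{21}\ne0$, and $\det F=0$ can be solved for $F_{33}$.

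Starting from $\mathbb Q\langle Pc\rangle$, each copy therefore needs 21 generators for the spokes, 4 for $Y_4c$ and $Y_5c$, and 30 for the tree edges. The total is $55=5\cdot11$.

*Condition (E2).* Let $\sigma$ be an automorphism of an algebraic closure of the field of all the cameras, fixing $K\cdot\mathbb Q\langle C,P\rangle$. In characteristic zero it suffices to show that every such $\sigma$ fixes each $Y_i$.

Choose representatives of $C,P,c$ fixed by $\sigma$. Scale each $Y_i$ so that $Y_ic$ has first coordinate 1. Then $\sigma(Y_i)c=Y_ic$. Write $\sigma(Y_i)=Y_i(I+A_i)$ with $4\times4$ matrices $A_i$ and $A_6=0$.

Regard planes as row vectors. A plane $\phi$ through $c_i$ and $c_j$ lies in the row spaces of both $Y_i$ and $Y_j$. For a tree edge $ij$, the pairs $(Y_i,Y_j)$ and $(\sigma Y_i,\sigma Y_j)$ are projectively equivalent. Hence $\phi(I+A_i)=\alpha\,\phi(I+A_j)$, with a scalar $\alpha$ independent of $\phi$. Apply this to $c$, choosing $\phi$ with $\phi c\neq0$. We get $\alpha=1$, so
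$$\phi A_i=\phi A_j\quad\text{for each tree edge }ij\text{ and each plane }\phi\ni c_i,c_j.\tag{2}$$
On the spokes, projective equivalence gives scalars $\lambda_i$ with
$$\phi A_i=\lambda_i\phi\quad\text{for }i=1,2,3\text{ and each plane }\phi\ni c,c_i.\tag{3}$$

Let $\phi_{ij}$ be the plane through $c,c_i,c_j$. Any three distinct planes in a pencil satisfy a linear relation with nonzero coefficients. So we may scale these planes to satisfy
$$\phi_{56}=\phi_{45}+\phi_{35},\qquad\phi_{45}=\phi_{14}+\phi_{24}.$$
Then (2) and (3) give
$$0=\phi_{56}A_5=\phi_{45}A_4+\phi_{35}A_3=\lambda_1\phi_{14}+\lambda_2\phi_{24}+\lambda_3\phi_{35}.$$
The planes $\phi_{14}\ne\phi_{24}$ contain $c_4$, while $\phi_{35}$ does not. Hence all $\lambda_i=0$.

Fix a vector $v$ and put $a_i=A_iv$. By (3), $a_i\in\operatorname{span}(c,c_i)$ for $i\le3$. By (2), $a_i-a_j\in\operatorname{span}(c_i,c_j)$ on tree edges. Thus $a_4$ lies on $\phi_{14}$ and $\phi_{24}$, so $a_4\in\operatorname{span}(c,c_4)$. Likewise $a_5\in\operatorname{span}(c,c_5)$.

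Since $a_6=0$, we also have $a_5\in\operatorname{span}(c_5,c_6)$. Therefore $a_5\in\operatorname{span}(c_5)$. Repeating this last step back along the tree gives $a_i\in\operatorname{span}(c_i)$ for all $i$. Hence $Y_iA_i=0$, as required. ∎

**Definition.** A point $p\in\mathbb P^3(\mathbb Q(S))$ is *trackable* if $\mathbb Q\langle Bp\rangle$ is measurable over $S\cup\{B\}$ for a new frame $B$.

**Corollary 6.** *The centre $c$ of any camera in $S$ is trackable.*

*Proof.* Take new cameras $Z_1,Z_2$. By Lemma 5, the field
$$\mathbb Q\langle Z_1B^{-1},\,Z_2B^{-1},\,Z_1c,\,Z_2c\rangle$$
is measurable. A generic point is determined by its images in two cameras, so this field equals $\mathbb Q\langle Bc,Z_1B^{-1},Z_2B^{-1}\rangle$. The latter encodes $\mathbb Q\langle Bc\rangle$. ∎

## 4. Joins and meets

### 4.1 Pinned frames

Let $\Gamma$ be a graph whose vertices are frames. To *pin* $\Gamma$, take a new camera $Z$ for each edge $XX'$, together with the measurements $ZX^{-1}$ and $ZX'^{-1}$. Write $z_{XX'}$ for the centre of $Z$.

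Call a vertex set $T$ *anchoring* if the only family of vectors $(a_X)$ satisfying
$$a_X-a_{X'}\in\operatorname{span}(z_{XX'})\ \text{ on every edge},\qquad a_X=0\ \text{ for }X\in T$$
is the zero family. Any four of the centres are linearly independent. Consequently, if such a family vanishes at both ends of a path with four edges, it vanishes on the whole path.

Fix a nonzero vector $p$ that does not depend on the pin cameras. Scale every frame $X$ and every pin camera $Z$ so that the first nonzero coordinates of $Xp$ and $Zp$ are 1. We say that a matrix is *over* a field when its entries lie in that field.

**Lemma 7.**

(a) *Let $K$ contain the ratios of all pin measurements and of all $Xp$. Then every $ZX^{-1}$ is over $K$. If $T$ is anchoring and $Xv$ is over $K$ for all $X\in T$, then $Xv$ is over $K$ for all $X$.*

(b) *Let $M$ be a $4\times r$ matrix of rank $r$ with first column $p$. Let $XX'$ be an edge, with $XM$ and $X'M$ over a field $k$. Then $k\langle ZX^{-1},ZX'^{-1}\rangle$ is generated over $k$ by $11+3(4-r)$ elements.*

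*Proof.* (a) The identity $(ZX^{-1})(Xp)=Zp$ and the normalization of $Zp$ fix the scale of $ZX^{-1}$ over $K$. The vectors $\xi_X=Xv$ solve the linear system
$$(ZX^{-1})\,\xi_X=(ZX'^{-1})\,\xi_{X'}\qquad(XX'\text{ an edge}).$$
Its coefficients and its prescribed values on $T$ lie in $K$. The difference of two solutions has the form $(Xa_X)$ with $(a_X)$ as above, so it is zero. The unique solution is therefore over $K$.

(b) Eleven generators give $ZX^{-1}$, and hence $ZM$. This determines $ZX'^{-1}$ on the column space of $X'M$. Its values on $4-r$ complementary vectors over $k$ supply the remaining generators. ∎

### 4.2 Transmissible subspaces

Fix a frame $D\in S$ and a measurable field $k\subseteq\mathbb Q(S)$.

**Definition.** A nonzero subspace of $\mathbb Q(S)^4$ is *transmissible* for $(D,k)$ if it has a basis matrix $M$ such that $\mathbb Q\langle DM\rangle\subseteq k$ and $k\langle BM\rangle$ is measurable for a new frame $B$.

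Two bases with $\mathbb Q\langle DM\rangle\subseteq k$ differ by a scalar and an invertible matrix over $k$. So the field $k\langle BM\rangle$ does not depend on the choice. A trackable point $p$ with $\mathbb Q\langle Dp\rangle\subseteq k$ is transmissible. We use projective language for subspaces.

**Lemma 8 (Join).** *The span of a transmissible point and a transmissible subspace is transmissible.*

*Proof.* We may assume that the point $p$ is not in the subspace. Choose a basis matrix $M'$ of the subspace so that, with $M=[p|M']$, the matrix $DM$ is over $k$ and $Dp$ is normalized. Let $r=\operatorname{rank}M$.

Pin a path $D=B_0,B_1,B_2,B_3,B_4=B$, where $B_1,\dots,B_4$ are new frames. Let
$$K=k\langle\text{pin measurements},\ B_ip,\ B_iM'\ \ (1\le i\le4)\rangle.$$
This field is measurable. We show that it encodes $k\langle BM\rangle$.

We claim that every $B_iM$ is over $K$. Suppose that $B_{i-1}M$ is, and let $Z$ be the pin camera on $B_{i-1}B_i$. By Lemma 7(a), the nonzero matrix
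$$(ZB_i^{-1})(B_iM')=(ZB_{i-1}^{-1})(B_{i-1}M')$$
is over $K$. This fixes the scale of $B_iM'$ and proves the claim by induction.

So $K$ contains $k\langle BM\rangle$. It is generated over that field by $B_1M,B_2M,B_3M$ and the four pins. By Lemma 7(b), this takes
$$3(4r-1)+4\big(11+3(4-r)\big)=89=3\cdot15+4\cdot11$$
elements. This proves (E1).

The set $\{D,B\}$ is anchoring. Apply Lemma 7(a) to the field $K\cdot\mathbb Q(S\cup\{B\})$ and the standard basis vectors. It shows that every $B_i$ is over this field, and hence so is every pin camera. This proves (E2). ∎

**Lemma 9 (Meet).** *If two distinct transmissible planes contain a common transmissible point, then their line of intersection is transmissible.*

*Proof.* Choose a basis $p,q,v_1,v_2$ with $D[p|q|v_1|v_2]$ over $k$, such that $p$ is the given point and the planes are $\operatorname{span}(p,q,v_i)$.

Take new frames $B_1,B_2,B_3=B,H,H'$. Join each $B_i$ to each of $H$ and $H'$ by a path of two edges through a further new frame. Pin the resulting subdivision of $K_{2,3}$, which has 11 vertices and 12 edges.

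Any two of $B_1,B_2,B_3$ form an anchoring set. Indeed, they are joined by four-edge paths through $H$ and through $H'$. All remaining vertices lie on a four-edge path from $H$ to $H'$.

Consider the measurable field
$$K=k\langle\text{pin measurements},\ Xp\text{ for all vertices }X,\ B_1[p|q|v_1],\ B_2[p|q|v_2]\rangle.$$
We show that it encodes $k\langle B[p|q]\rangle$.

Since $\{B_1,B_2\}$ is anchoring, every $Xq$ is over $K$. In particular, $K\supseteq k\langle B[p|q]\rangle$. Over this subfield, $K$ is generated by

- $X[p|q]$ for the ten frames $X\neq B$, which take 7 elements each;
- $B_1v_1$ and $B_2v_2$, which take 4 each;
- the twelve pins, which take 17 each by Lemma 7(b).

The total is $282=10\cdot15+12\cdot11$. This proves (E1).

Now work over $K\cdot\mathbb Q(S\cup\{B\})$. The anchoring set $\{B_1,B\}$ gives all $Xv_1$, and $\{B_2,B\}$ gives all $Xv_2$. Each frame is then known on the basis $p,q,v_1,v_2$. So all frames and pin cameras are over this field, which proves (E2). ∎

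## 5. Tracking constructed points

Lemma 9 needs a point that is already transmissible, so it cannot produce a new point directly. We get around this by transmitting the line from the desired point to the centre of a new camera. The unwanted information then serves only to locate the new objects.

**Lemma 10.** *Let $x,a,c\in\mathbb Q(S)^4$ be linearly independent. Let $S_0\supseteq S$, and let $k_0\subseteq\mathbb Q(S_0)$ encode the subfield $\mathbb Q\subseteq\mathbb Q(S)$. Let $D$ be a new frame. Suppose that $k=k_0\langle D[x|a|c]\rangle$ is measurable, and that the lines $xa$ and $xc$ are transmissible for $(D,k)$. Then $x$ is trackable.*

*Proof.* Take a new camera $C$ with centre $y$, and put $k'=k\langle CD^{-1}\rangle$. The two lines remain transmissible for $(D,k')$. The point $y$ is also transmissible, by Corollary 6 and because $Dy$ spans the kernel of $CD^{-1}$.

By Lemma 8, the distinct planes $yxa$ and $yxc$ are transmissible. By Lemma 9, so is the line $xy$.

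Take a new frame $B$. Scale $D$, $B$ and $y$ so that $Dx$, $Bx$ and $Dy$ have first coordinate 1. Then $D[x|a|c|y]$ is over $k'$, and
$$K=k'\langle B[x|y]\rangle$$
is measurable.

Over $k_0\langle Bx\rangle$, the field $K$ is generated by $D[x|a|c]$, $CD^{-1}$ and $By$. This takes $11+11+4=26=d(\{D,C\})$ elements.

From $K$ and $\mathbb Q(S_0\cup\{B\})$ we recover first $y=B^{-1}(By)$. We then recover $D$ from its values on the basis $x,a,c,y$, and finally $C$. Hence $K$ encodes $k_0\langle Bx\rangle$, which in turn encodes $\mathbb Q\langle Bx\rangle$. ∎

**Proposition 11.** *Let $a,b,c,d,e$ be trackable. Suppose that $a,b$ span a line and that $c,d,e$ span a plane not containing it. Then the point $x$ where they meet is trackable.*

*Proof.* We may assume that $x$ is none of the five points. Then $a$ and $b$ are off the plane, and $x,a,c$ are independent.

*Case 1: $x$ lies on a side of the triangle $cde$, say $cd$.* Scale the vectors so that $x=a+b=c+d$. For a new frame $D$, the field
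$$k=\mathbb Q\langle Da,Db,Dc,Dd\rangle$$
is measurable. The unique linear relation among these four vectors fixes their relative scales, so $k=\mathbb Q\langle D[x|a|c]\rangle$. By Lemma 8, the lines $ab=xa$ and $cd=xc$ are transmissible for $(D,k)$. Apply Lemma 10 with $S_0=S$ and $k_0=\mathbb Q$.

*Case 2: $x$ lies on no side.* Scale the vectors so that $x=a+b=c+d+e$. For a new frame $D_0$, the field
$$k_0=\mathbb Q\langle D_0a,D_0b,D_0c,D_0d,D_0e\rangle=\mathbb Q\langle D_0[a|c|d|e]\rangle$$
is measurable and encodes $\mathbb Q$.

For $(D_0,k_0)$, Lemma 8 shows that the line $ab$ and the planes $abc$ and $cde$ are transmissible. Lemma 9, applied with the common point $c$, shows that the line $xc$ is transmissible. Hence the fields
$$k_0\langle B[x|a]\rangle,\qquad k_0\langle B[x|c]\rangle,\qquad k_0\langle B[x|a|c]\rangle$$
are measurable for a new frame $B$. Renaming $B$ as $D$ in the third field and taking composita gives the hypotheses of Lemma 10. ∎

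Now suppose that $S$ contains five cameras with centres $c_1,\dots,c_5$. Let $\Phi\in\mathrm{PGL}_4$ send $e_0,e_1,e_2,e_3,e_0+e_1+e_2+e_3$ to these centres. Assign affine coordinates $(t_1,t_2,t_3)$ to the point $\Phi\cdot(1,t_1,t_2,t_3)^T$.

**Proposition 12.** *Let $h$ be an integer polynomial in the affine coordinates of the centres of the other cameras in $S$. Then $\mathbb Q(h)$ is measurable.*

*Proof.* We use von Staudt's constructions. Call a line *available* if it contains two trackable points. Proposition 11 has three consequences.

- Two distinct coplanar available lines meet in a trackable point. To see this, join one of them to a point among $c_1,\dots,c_4$ outside their plane.
- The point at infinity of an available affine line is trackable. So parallels through trackable points are available.
- The projections of a trackable affine point to the coordinate axes are trackable. In particular, so are the three unit points.

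Let $R$ be the set of $t$ for which $(t,0,0)$ is trackable. Parallels to the lines joining the unit points move $t$ from one axis to another. Hence $R$ contains all coordinates of trackable affine points, and $(s,t,0)$ is trackable for $s,t\in R$.

The line through $(s,t,0)$ with direction $(1,1,0)$ meets the first axis at $(s-t,0,0)$. The line through the origin and $(1,t,0)$ meets the parallel to the second axis through $(s,0,0)$ at $(s,st,0)$. So $R$ is a ring. By Corollary 6, $h\in R$.

Let $p$ be the point with affine coordinates $(h,0,0)$. For a new frame $B$, the field
$$\mathbb Q\langle Bc_1,\dots,Bc_5,Bp\rangle=\mathbb Q\langle B\Phi\rangle(h)$$
is measurable, and it encodes $\mathbb Q(h)$. ∎

## 6. Proof of Theorem 1

Iterating Proposition 11 can multiply the size of the graph at every step. To obtain polynomial size, we first reduce to polynomials of bounded size. The following lemma is an algebraic form of the randomized encodings of Ishai and Kushilevitz [IK] and of Applebaum, Ishai and Kushilevitz [AIK].

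Formulas use $+$, $\times$, variables and the constants $0,\pm1$. An integer written in binary is a formula of linear size. Call a polynomial *small* if it is a sum of at most three monomials, each of degree at most three and with coefficient $\pm1$.

**Lemma 13.** *Given $f$ as quotients of formulas, one can compute in polynomial time a tuple $h$ of small polynomials in $x$ and new variables $r$ such that*
$$\mathbb Q(h)=\mathbb Q(f)(u),\qquad\mathbb Q(x,r)=\mathbb Q(x)(u),$$
*for some tuple $u$ that is algebraically independent over $\mathbb Q(x)$.*

*Proof.* The stated relation is transitive. So we may modify one component at a time, using new variables each time.

*Step 1: remove denominators.* Replace $p/q$ by the pair $(rp,rq)$, and take $u=rq$.

*Step 2: reduce the degree.* Use series and parallel composition to write a formula $\varphi$ as the sum of the weights of the paths from $0$ to $\ell$ in a simple acyclic digraph. Its vertices $0,\dots,\ell$ are in topological order, its edge weights are variables or $0,\pm1$, and $\ell$ is linear in the size of $\varphi$.

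Let $\mathcal H$ be the space of $\ell\times\ell$ matrices with $-1$ on the subdiagonal and zeros below it. Define $L\in\mathcal H$ by letting $L_{ij}$, for $i\le j$, be the weight of the edge $i-1\to j$, or zero if there is no such edge. Expansion along the last column gives $\det L=\varphi$ by induction.

Let $L_\delta=[-e_2|\cdots|-e_\ell|\,\delta e_1]$, which has determinant $\delta$. Every element of $\mathcal H$ is uniquely of the form $RL_\delta R'$, where $R,R'$ are upper unitriangular and $R'$ agrees with $I$ outside its last column. Indeed, the first $\ell-1$ columns of the element determine $R$. Expanding its last column in the columns of $R$ then determines $\delta$ and $R'$.

Write $L=R_0L_\varphi R_0'$ in this way. Let $R,R'$ have the above shapes, with new variables as their free entries. Replace $\varphi$ by the entries of
$$RLR'=(RR_0)\,L_\varphi\,(R_0'R').$$
Take for $u$ the free entries of $RR_0$ and $R_0'R'$. Each new component is a sum of at most $\ell^2$ signed monomials of degree at most three.

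*Step 3: shorten the sums.* Replace $t_1+\dots+t_s$, for $s>1$, by
$$t_1+r_1,\quad t_2-r_1+r_2,\quad\dots,\quad t_s-r_{s-1}.$$
Take for $u$ the first $s-1$ of these. ∎

*Proof of Theorem 1.* By Lemma 13, we may assume that all $f_j$ are small.

Let $S$ consist of cameras $C_1,\dots,C_{n+5}$. The first five define $\Phi$ and the affine coordinates. Let $(x_i,y_i,z_i)$ be the centre of $C_{5+i}$. For each camera, choose four of $c_1,\dots,c_5$ different from its own centre. Let $w$ be the list of the $8(n+5)$ affine coordinates of their images.

A generic camera is determined by its centre and these four images. Hence
$$\mathbb Q(S)=\mathbb Q\langle\Phi\rangle(x,y,z,w).$$
These generators are algebraically independent, since $15+3n+8(n+5)=11(n+5)$.

By Proposition 12 and Lemma 5, the field $\mathbb Q(f(x),y,z,w)$ is measurable. Apply Lemma 4, and include $y,z,w$ in the tuple $u$ of (1). We obtain a graph $G$ with
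$$\mathbb Q(X_G)=\mathbb Q\langle\Phi\rangle(x,u),\qquad\mathbb Q(\mathcal V_G)=\mathbb Q(f(x),u),$$
where $\Phi,x,u$ are independent.

The $x_i$ are projective invariants by construction. The entries of $u$ are invariant because they are functions of fundamental matrices. Finally, $g=\Phi^{-1}$ is equivariant. This gives the required birational maps.

It remains to bound the running time. Up to renaming variables, there are finitely many small polynomials. For each of them, fix once and for all a graph, or *gadget*, given by Proposition 12 and Lemma 4. Do the same for $y_i$, for $z_i$, and for Lemma 5. Then $G$ can be taken to be the union of $O(n+m)$ renamed copies of these fixed gadgets, which share only vertices of $S$. The copies are edge-disjoint, since every edge in our constructions has a new endpoint. ∎

## 7. Consequences

Write $G_f$ for the graph given by Theorem 1. Let $x(P)$ denote the $\mathbb A^n$-coordinate of a configuration $P$.

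**Lemma 14.** *The graph $G_f$ is finitely solvable if and only if $f$ is generically finite. In that case, for $P$ outside a proper algebraic subset, the solutions in the fibre of $P$ correspond bijectively to the points of $f^{-1}(f(x(P)))$. For real $P$, real solutions correspond to real points.*

*Proof.* All orbits have dimension 15. We have $\dim X_G=15+n+N$ and $\dim\mathcal V_G=\dim Y+N$. This gives the first assertion.

By equivariance, the birational map on $X_G$ restricts to an isomorphism between invariant dense open sets, defined over ℚ. Their complements are invariant, so the images of these complements have dimension less than $n+N$. If $\dim Y=n$, generic fibres therefore avoid both complements. The isomorphism preserves real points, which gives the last assertion. ∎

### Proof of Theorem 2

**Part 1.** Deciding whether strict integer polynomial inequalities $q_1(x)>0,\dots,q_s(x)>0$ have a real solution is $\exists\mathbb R$-complete; see [Ma]. Given such a system, put
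$$q(x,y)=1-\sum_{i=1}^s\big(y_i^2q_i(x)-1\big)^2,\qquad f(x,y,t)=\big(x,\ y,\ t^3-q(x,y)\,t\big).$$
Then $\deg G_f=3$.

Suppose the system has no solution. At every real point some $q_i\le0$, so $q\le0$ everywhere. The last component of $f$ is then strictly increasing in $t$. Hence $f$ is injective on real points, and $G_f$ is ℝ-solvable.

Suppose the system has a solution $x^0$. Then $q(x^0,y^0)=1$ for a suitable $y^0$. Every real point near $(x^0,y^0,0)$ lies in a fibre with three real points. By Lemma 14, uniqueness fails on a nonempty open set of real configurations. So $G_f$ is not ℝ-solvable.

**Part 2.** Given $A(x)=\sum x_iA_i$, let $f(x,y)=(x,A(x)y)$. If $\det A\neq0$, then $f$ is birational and $G_f$ is ℂ-solvable. If $\det A=0$, all nonempty fibres of $f$ are infinite, and $G_f$ is not finitely solvable.

Conversely, put $\rho=11|V|-15$. Let $J$ be the Jacobian of the ratios $F_{ab}/F_{11}$, over all edges, with respect to the camera entries. Then $G$ is finitely solvable if and only if $J$ has generic rank at least $\rho$ [AKFP].

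Clear denominators in each row, so that the entries of $J$ are formulas of bounded size. The rank condition says that $\det(UJW)\neq0$, where $U$ has $\rho$ rows, $W$ has $\rho$ columns, and both consist of new variables.

Now apply Higman's standard linearization. An entry $a+bc$ can be replaced by the block
$$\begin{pmatrix}a&b\\-c&1\end{pmatrix},$$
using a new row and column that are otherwise zero, without changing the determinant. After polynomially many steps all entries are affine linear. Homogenizing gives an instance of Edmonds' problem.

**Part 3.** Theorem 1 and Lemma 14 reduce generic injectivity to ℂ-solvability. For the converse, append to $\Psi_G$ the frame $B$ attached to one edge as in the proof of Lemma 4. The resulting map is generically injective exactly when $G$ is ℂ-solvable. In affine coordinates its components have bounded size.

Hardness for Edmonds' problem was shown in part 2. Now let $A$ be the adjacency matrix of a graph $\Gamma$ on $n$ vertices. For an $n\times n$ matrix $X$, let $f(X)$ list the entries of $X^TX$ and $X^TAX$, and the coefficients of the cubic form $y\mapsto\sum_i(Xy)_i^3$.

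For invertible $X$, the fibre consists of the matrices $gX$ for which $g$ preserves $\sum y_i^2$, $\sum y_i^3$ and $y^TAy$. The Hessian determinant of the cubic is a multiple of $\prod y_i$, so $g$ is a monomial matrix. Each nonzero entry of $g$ has square and cube equal to 1, so $g$ is a permutation matrix. Hence $\deg G_f=|\operatorname{Aut}\Gamma|$.

**Part 4.** Counting perfect matchings in 3-regular bipartite graphs is #P-complete [DL]. Take such a graph with $n$ vertices on each side and neighbourhoods $\mathcal N(i)$. Introduce a variable $a_{ij}$ for each edge, and put
$$f(a,x)=(a,\ v_1,\dots,v_n),\qquad v_i=\prod_{j\in\mathcal N(i)}(x_j-a_{ij}).$$
Let $\mu$ be the number of perfect matchings.

For distinct $a_{ij}$ and $v=0$, the solutions $x$ correspond to the perfect matchings, and each is nonsingular. These solutions persist under perturbation, so $f$ is generically finite of degree at least $\mu$. The multihomogeneous Bézout bound on $(\mathbb P^1)^n$ is the permanent of the biadjacency matrix, which is also $\mu$. Hence $\deg G_f=\mu$. ∎

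### Proof of Theorem 3

**Part 1.** Apply Lemma 14 to $f(t)=t^d$, to $f(t)=t^3$, and to $f(t)=t^3-t$. The fibre of the last map through $t$ has one real point for large $|t|$ and three for small $|t|$.

**Part 2.** Apply Theorem 1 to a dominant rational map from affine space to an affine open subset of the variety.

**Part 3.** Take
$$f=(x_1,\ x_2-x_1^2,\ \dots,\ x_n-x_{n-1}^2,\ x_n).$$
The components are small, so $G=G_f$ has $O(n)$ vertices. The first $n$ components determine $x$, so $G$ is ℂ-solvable. The image $Y\subset\mathbb A^{n+1}$ is a hypersurface $t_{n+1}=\theta(t_1,\dots,t_n)$, where $\theta$ has degree $2^{n-1}$ in $t_1$.

The graph $G$ is an edge-disjoint union of gadgets. Let $\mathcal W\supseteq\mathcal V_G$ be the product of their viewing graph varieties. The variety of the gadget for $f_j$ has a purely transcendental function field $\mathbb Q(f_j,u^{(j)})$. The same holds for the gadgets for $y,z,w$.

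The product of these parametrizations is a birational map
$$\pi:\mathbb A^{n+1}\times\mathbb A^N\dashrightarrow\mathcal W\qquad\text{with}\qquad\Psi_G=\pi(f(x),u).$$
Thus $\mathcal W$ is irreducible and $\dim\mathcal W=\dim\mathcal V_G+1$.

Represent each matrix in $\pi(t,u)$ by polynomial entries. Only the gadget for $f_1$ involves $t_1$. Its entries have degree at most $\delta$ in $t_1$, where $\delta$ is independent of $n$.

Let $p$ be a multihomogeneous polynomial vanishing on $\mathcal V_G$. Then $p\circ\pi$ vanishes on $Y\times\mathbb A^N$, so it is divisible by $t_{n+1}-\theta$. If $\delta\deg p<2^{n-1}$, comparing degrees in $t_1$ forces $p\circ\pi=0$. Hence $p$ vanishes on $\mathcal W$. Since $|V|=O(n)$, the assertion follows. ∎

## 8. Remaining questions

The gadgets have bounded size but are large, and we have not sought the smallest examples in Theorem 3. We do not prove that ℂ-solvability is coNP-hard. By Theorem 2, that question is equivalent to the same question for generic injectivity of rational maps. Equations for $\mathcal V_{K_n}$ with $n\ge4$, and efficient solvability criteria for restricted classes of graphs, are not addressed here.
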